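\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A classification of stationary isothermic interfaces\\ in two-phase heat conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two media with different constant conductivities fill the Euclidean space, one at initial temperature $0$ and the other at initial temperature $1$. We assume only that they occupy measurable sets. We show that the interface is isothermic at every time if and only if it is a hyperplane, a sphere, a spherical cylinder, a pair of parallel hyperplanes, or the boundary of a periodic laminate. Its temperature is also independent of time exactly for half-spaces and for periodic laminates whose layer widths are proportional to the square roots of the conductivities. The classification follows from a local theorem, which also requires no regularity.
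\end{abstract}

\section{Introduction}\label{sec:intro}

Let $N\ge2$, and let $\Omega\subset\R^N$ be a measurable set such that $\Omega$ and $\R^N\setminus\Omega$ both have positive measure. Fix positive constants $\sigma_s\ne\sigma_m$ and put
\begin{equation}\label{sigma}
\sigma=\begin{cases}\sigma_s&\text{in }\Omega,\\ \sigma_m&\text{in }\R^N\setminus\Omega.\end{cases}
\end{equation}
With $\chi$ the characteristic function of $\R^N\setminus\Omega$, the temperature $u=u(x,t)$ is the bounded solution of
\begin{equation}\label{cauchy}
u_t=\dv(\sigma\nabla u)\ \text{ in }\R^N\times(0,+\infty),\qquad u=\chi\ \text{ on }\R^N\times\{0\}.
\end{equation}
It is continuous for $t>0$, and it does not change if $\Omega$ is modified by a null set. We therefore introduce the disjoint open sets
\[
\Omega_-=\{x:|B_r(x)\setminus\Omega|=0\text{ for some }r>0\},\qquad
\Omega_+=\{x:|B_r(x)\cap\Omega|=0\text{ for some }r>0\},
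\]
and define the \emph{interface} by $\Gamma=\R^N\setminus(\Omega_-\cup\Omega_+)$. This is a nonempty closed subset of $\partial\Omega$, equal to $\partial\Omega$ when $\Omega$ is a domain of class $C^0$. A priori it may have positive measure. We ask for which sets $\Omega$ there is a constant $k$ with
\begin{equation}\label{const}
u(x,t)=k\quad\text{for every }(x,t)\in\Gamma\times(0,+\infty).
\end{equation}

A half-space has this property, with $k$ equal to
\[
k_0=\frac{\sqrt{\sigma_m}}{\sqrt{\sigma_s}+\sqrt{\sigma_m}}.
\]
There are other examples. For $\ell_s,\ell_m>0$ consider the periodic laminate
\[
L(\ell_s,\ell_m)=\{x\in\R^N: x_1\in(0,\ell_s)+(\ell_s+\ell_m)\mathbb Z\}.
\]
Suppose that $\ell_s/\sqrt{\sigma_s}=\ell_m/\sqrt{\sigma_m}=\ell$, and let $v(y,t)$ solve $v_t=v_{yy}$ for $0<y<\ell$ with initial value $1$ and boundary value $0$. The solution of \eqref{cauchy} for $\Omega=L(\ell_s,\ell_m)$ is the periodic extension of
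\[
u=\begin{cases}k_0-k_0\,v(x_1/\sqrt{\sigma_s},t)&\text{if }0\le x_1\le\ell_s,\\
k_0+(1-k_0)\,v(-x_1/\sqrt{\sigma_m},t)&\text{if }-\ell_m\le x_1\le0,\end{cases}
\]
since the identity $k_0\sqrt{\sigma_s}=(1-k_0)\sqrt{\sigma_m}$ makes the heat flux continuous. Hence \eqref{const} holds.

Cavallina, Sakaguchi and Udagawa \cite[Theorem 1.1]{CSU} proved that if $\Omega$ is a domain whose boundary is connected and uniformly of class $C^6$, then \eqref{const} forces $\partial\Omega$ to be a hyperplane. Sakaguchi \cite{S} replaced ``uniformly of class $C^6$'' by ``uniformly of class $C^2$''. Our first theorem removes every assumption on $\Omega$.

\begin{theorem}\label{th:const}
Let $u$ be the solution of \eqref{cauchy}, with $\sigma$ given by \eqref{sigma}. Then \eqref{const} holds for some constant $k$ if and only if, up to a rigid motion and a null set, $\Omega$ is a half-space or a laminate $L(\ell_s,\ell_m)$ with $\ell_s/\sqrt{\sigma_s}=\ell_m/\sqrt{\sigma_m}$.

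In particular, let $\Omega$ be open and let $u$ be constant on $\partial\Omega\times(0,+\infty)$. If $\Omega$ or $\partial\Omega$ is connected, then $\partial\Omega$ is a hyperplane.
\end{theorem}

We can also let the temperature of the interface depend on time. The interface is called \emph{stationary isothermic} if there is a function $a$ with
\begin{equation}\label{iso}
u(x,t)=a(t)\quad\text{for every }(x,t)\in\Gamma\times(0,+\infty).
\end{equation}
Kang and Sakaguchi \cite{KS} showed by the method of moving planes that a bounded set of class $C^{2,\alpha}$ satisfying \eqref{iso} is a ball; see also \cite{CMS}, and \cite{BSak} for analogues in the sphere and in hyperbolic space. Sakaguchi \cite{S} proved that a stationary isothermic component of class $C^2$ has constant mean curvature. He deduced a sphere theorem for interfaces with a bounded $C^2$ component, and showed that an entire $C^2$ graph satisfying \eqref{iso} is a hyperplane if $N\le8$ or if its gradient is bounded. Here is the complete classification.

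\begin{theorem}\label{th:iso}
Let $u$ be the solution of \eqref{cauchy}, with $\sigma$ given by \eqref{sigma}. Then \eqref{iso} holds for some function $a$ if and only if, up to a rigid motion and a null set, $\Omega$ is one of the following:
\begin{itemize}
\item[\rm(i)] a half-space;
\item[\rm(ii)] the set $\{x_1^2+\dots+x_n^2<R^2\}$ or its complement, where $1\le n\le N$ and $R>0$;
\item[\rm(iii)] a laminate $L(\ell_s,\ell_m)$, where $\ell_s,\ell_m>0$.
\end{itemize}
\end{theorem}

Both theorems come from a local one. Let $O\subset\R^N$ be an open set that meets $\Gamma$, and let $\sigma$ now be any measurable function such that, for some constants $\mu$ and $M$,
\begin{equation}\label{local}
0<\mu\le\sigma\le M\ \text{ in }\R^N,\qquad \sigma\text{ is given by \eqref{sigma} in }O.
\end{equation}
A point of $\Gamma$ is called \emph{regular} if $\Gamma$ is a $C^2$ hypersurface in a neighborhood of it. Near such a point, one side of $\Gamma$ lies in $\Omega_-$ and the other in $\Omega_+$. We take the principal curvatures $\kappa_1,\dots,\kappa_{N-1}$ with respect to the normal pointing into $\Omega_-$, so that they are positive when $\Omega$ is a ball. By a \emph{cylinder} we mean a hypersurface congruent to $\{x_1^2+\dots+x_n^2=R^2\}$ with $2\le n\le N$ and $R>0$. Spheres are thus included.

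\begin{theorem}\label{th:local}
Let $u$ be the solution of \eqref{cauchy}, with $\sigma$ as in \eqref{local}. Suppose that there is a function $a$ with $u(x,t)=a(t)$ for every $(x,t)\in(\Gamma\cap O)\times(0,+\infty)$. Then all points of $\Gamma\cap O$ are regular, the principal curvatures are constant on $\Gamma\cap O$, and each component of $\Gamma\cap O$ is an open subset of a hyperplane or of a cylinder. If $a$ is constant, only hyperplanes occur.
\end{theorem}

Where the interface is known to be of class $C^2$, it suffices to have approximate information along a sequence of times tending to $0$.

\begin{theorem}\label{th:C2}
Let $u$ be the solution of \eqref{cauchy}, with $\sigma$ as in \eqref{local}. Let $\mathcal M$ be a relatively open subset of $\Gamma\cap O$ consisting of regular points.
\begin{itemize}
\item[\rm(1)] If $\liminf_{t\to0}t^{-(N-1)/2}|u(z,t)-u(z',t)|=0$ for all $z,z'\in\mathcal M$, then the principal curvatures are constant on $\mathcal M$, and each component of $\mathcal M$ is an open subset of a hyperplane or of a cylinder.
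\item[\rm(2)] If there is a constant $k$ with $\liminf_{t\to0}t^{-1}|u(z,t)-k|=0$ for all $z\in\mathcal M$, then each component of $\mathcal M$ is an open subset of a hyperplane.
\end{itemize}
\end{theorem}

The condition $\sigma_s\ne\sigma_m$ is needed both for the rigidity and for the regularity in these statements. When $\sigma_s=\sigma_m$, \eqref{const} holds with $k=\frac12$ if $\Gamma$ is a helicoid in $\R^3$ (see \cite{MPS,CSU,BSav}). By reflection it also holds for $\Omega=\{x_1x_2>0\}$, whose interface is singular.

The proof has three stages. First we expand $u$ for short times at a regular point and read off the power sums of the principal curvatures one after another. The coefficient of $t^{1/2}$ in this expansion is due to Sakaguchi \cite{S}. Inductions on higher order curvatures appear in \cite{CSU}, and in Savo's proof \cite{Sav} that domains with the constant flow property have isoparametric boundary.

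Next we apply the Laplace--Stieltjes transform, as in \cite{CMS,CSU,KS}. We subtract its value on the interface and multiply by $\sigma$, a device used for smooth interfaces in \cite{BSak}. The result solves a free boundary problem of unstable obstacle type \cite{MW}, and Hopf's lemma shows that the regular points are dense in the interface.

Finally we exclude singular points. They do occur in the unstable obstacle problem \cite{AW}, so this stage needs more than the free boundary equation. A regular piece of the interface cannot end, because a blow-up would produce two adjacent wedges whose heat fluxes cannot match when $\sigma_s\neq\sigma_m$. Regular pieces cannot accumulate either, because the flux changes too little across a thin layer.

\vskip 2ex
Section \ref{sec:prelim} collects the tools. We prove Theorem \ref{th:C2} in section \ref{sec:C2}, Theorem \ref{th:local} in section \ref{sec:local}, and Theorems \ref{th:const} and \ref{th:iso} in section \ref{sec:global}. Two lemmas stated in section \ref{sec:prelim} are proved in the Appendices.

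\section{Preliminaries}\label{sec:prelim}

We write $\alpha=\sqrt{\sigma_s}$ and $\beta=\sqrt{\sigma_m}$, so that $\alpha k_0=\beta(1-k_0)=\alpha\beta/(\alpha+\beta)$. The problem is unchanged if $(\Omega,\sigma_s,\sigma_m,u)$ is replaced by $(\R^N\setminus\Omega,\sigma_m,\sigma_s,1-u)$. We call this \emph{interchanging the media}.

Under \eqref{local} we have $u(x,t)=\int G(x,\xi,t)\chi(\xi)\,d\xi$, where the fundamental solution $G$ satisfies $\int G\,d\xi=1$ and Aronson's bounds \cite{Ar}: for some $C_0=C_0(N,\mu,M)$,
\begin{equation}\label{aronson}
C_0^{-1}t^{-N/2}e^{-C_0|x-\xi|^2/t}\le G(x,\xi,t)\le C_0t^{-N/2}e^{-|x-\xi|^2/(C_0t)}.
\end{equation}
In particular $0<u<1$, and $u(\cdot,t)\to\chi$ in $L^2_{loc}$ as $t\to0$.

We use the theorem of Levi-Civita and Segre (see \cite[Chapter 3]{CR}): \emph{a connected smooth hypersurface of $\R^N$ with constant principal curvatures is an open subset of a hyperplane or of a cylinder.} It applies to $C^2$ hypersurfaces, since those of constant mean curvature are smooth.

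Let $\psi(x)$ be the average of $e^{x\cdot\omega}$ over $\omega\in S^{N-1}$. Then, for some $c>0$,
\begin{equation}\label{psi}
\Delta\psi=\psi,\qquad \psi(x)>\psi(0)=1\ \text{ for }x\ne0,\qquad \psi(x)\ge c\,e^{|x|/2}.
\end{equation}
If $D$ is any open set, $\lambda>0$, and $h\in C^2(D)\cap C^0(\overline D)$ is a bounded solution of $\Delta h=\lambda h$ vanishing on $\partial D$, then $h=0$. This follows by comparison with $\pm\varepsilon\psi(\sqrt\lambda\,x)$. Thus the Dirichlet problems below have at most one bounded solution.

The next lemma is a variant of Tietze's local criterion for convexity.

\begin{lemma}\label{le:convex}
Let $D\subsetneq\R^N$ be a domain. Suppose that, whenever $x\in D$ and $z$ is a point of $\partial D$ nearest to $x$, the hyperplane through $z$ orthogonal to $x-z$ is disjoint from $D$ in some neighborhood of $z$. Then $D$ is convex.
\end{lemma}

If $D$ is a convex domain with $0\in\partial D$, the sets $\tau D$ increase, as $\tau\to\infty$, to an open convex cone $K$ with $0\notin K$, the \emph{tangent cone} of $D$. Each compact subset of $K$ lies in $\tau D$ for large $\tau$, and each point of $\partial K$ is a limit of points of $\tau\partial D$. If $\overline K$ contains a linear subspace of dimension $N-2$, then $K$ is congruent to a wedge $C_\theta\times\R^{N-2}$, where
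\[
C_\theta=\{(r\cos\varphi,r\sin\varphi):r>0,\ 0<\varphi<\theta\},\qquad 0<\theta\le\pi.
\]

\begin{lemma}\label{le:wedge}
For $0<\theta\le\pi$, let $v_\theta$ be the bounded solution of $\Delta v=v-1$ in $C_\theta$ with $v=0$ on $\partial C_\theta$, and set $f_\theta(r)=\partial_2v_\theta(r,0)$ for $r>0$. Then $f_\theta>0$. If $f_\theta(r/\alpha)=f_{\theta'}(r/\beta)$ for every $r>0$, then $\theta=\theta'$.
\end{lemma}

\section{Proof of Theorem \ref{th:C2}}\label{sec:C2}

At regular points set $p_i=\kappa_1^i+\dots+\kappa_{N-1}^i$. The theorem is a consequence of the following expansion, whose case $j=1$ is the formula of \cite[Theorem 1.1]{S}.

\begin{proposition}\label{pr:exp}
There are constants $c_i\ne0$ and functions $Q_i$ of $i-1$ variables, depending only on $i,\sigma_s,\sigma_m$, with $Q_1=0$ and $Q_i(0,\dots,0)=0$, such that the following holds. Let $j\ge1$, let $z\in\Gamma\cap O$ be regular, and suppose that $p_1,\dots,p_{j-1}$ are constant on $\Gamma$ near $z$. Then, as $t\to0$,
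\begin{equation}\label{expansion}
u(z,t)=k_0+\sum_{i=1}^j\bigl\{c_ip_i(z)+Q_i(p_1(z),\dots,p_{i-1}(z))\bigr\}t^{i/2}+o(t^{j/2}).
\end{equation}
\end{proposition}

\subsection{Constructing one-dimensional profiles}

Put $E_{-1}(s)=\pi^{-1/2}e^{-s^2/4}$ for $s\ge0$, and define $E_n$ for all $n\in\mathbb Z$ by $E_n'=-E_{n-1}$ and $E_n(+\infty)=0$. Each $E_n$ is bounded by a polynomial times $e^{-s^2/4}$. Also $E_n>0$ for $n\ge-1$, and $E_0(0)=1$. We have
\begin{equation}\label{rec}
2E_{n-2}-sE_{n-1}-nE_n=0\qquad(n\in\mathbb Z).
\end{equation}
Indeed, the left-hand side $R_n$ satisfies $R_0=0$, $R_n'=-R_{n-1}$ and $R_n(+\infty)=0$. From \eqref{rec} we get $E_{2i}(0)=1/i!$ for $i\ge0$, and
\begin{equation}\label{eigen}
E_n''+\frac s2E_n'-\frac i2E_n=\frac{n-i}2E_n.
\end{equation}

Let $\mathcal E_i$ be the space of functions $\Phi$ on $\R\setminus\{0\}$ such that $\Phi(\alpha s)$ and $\Phi(-\beta s)$, for $s>0$, are finite linear combinations of the $E_n(s)$ with $n\le i$. Differentiation maps $\mathcal E_i$ into $\mathcal E_{i-1}$. By \eqref{rec}, multiplication by the variable maps $\mathcal E_i$ into $\mathcal E_{i+1}$. Let $\sigma_*(y)=\alpha^2$ for $y>0$ and $\sigma_*(y)=\beta^2$ for $y<0$, and set
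\[
\mathcal L_i\Phi=\sigma_*\Phi''+\frac y2\Phi'-\frac i2\Phi.
\]
For $i\ge1$ and $g\in\mathcal E_{i-1}$ there is a unique $\Phi=T_ig\in\mathcal E_i$ such that $\mathcal L_i\Phi=g$ for $y\ne0$ and both $\Phi$ and $\sigma_*\Phi'$ are continuous at $0$. In fact, \eqref{eigen} determines $\Phi$ on each half-line up to a multiple of $E_i$. The two continuity conditions form a linear system for the two free coefficients, with determinant $\pm(\alpha+\beta)E_i(0)E_{i-1}(0)\ne0$.

Define $\Phi_0(y)=k_0E_0(y/\alpha)$ for $y\ge0$ and $\Phi_0(y)=1-(1-k_0)E_0(-y/\beta)$ for $y\le0$. Then $\mathcal L_0\Phi_0=0$, and $\sigma_*\Phi_0'=-\alpha k_0E_{-1}(s)$ both at $y=\alpha s$ and at $y=-\beta s$. Given real numbers $P_1,\dots,P_j$, define recursively
\begin{equation}\label{Phi}
\Phi_i=T_i\Bigl(\sum_{l=1}^iP_l\,y^{l-1}\sigma_*\Phi_{i-l}'\Bigr)\qquad(1\le i\le j).
\end{equation}
This is legitimate because the sum belongs to $\mathcal E_{i-2}$. Separating the term $l=i$, we obtain
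\begin{equation}\label{Phi0}
\Phi_i(0)=c_iP_i+Q_i(P_1,\dots,P_{i-1}),
\end{equation}
where $Q_1=0$, $Q_i(0,\dots,0)=0$, and $c_i=\Psi(0)$ with $\Psi=T_i(y^{i-1}\sigma_*\Phi_0')$.

Let us compute $c_i$. For $b\in\{\alpha,-\beta\}$, the function $\Psi_b(s)=\Psi(bs)$ satisfies
\[
\Psi_b''+\frac s2\Psi_b'-\frac i2\Psi_b=-\alpha k_0\,b^{i-1}s^{i-1}E_{-1}\qquad(s>0).
\]
Multiply by $e^{s^2/4}E_i$ and integrate over $(0,+\infty)$. By \eqref{eigen} the left-hand side becomes the derivative of $e^{s^2/4}(\Psi_b'E_i-\Psi_bE_i')$. Since $\int_0^\infty s^{i-1}E_i\,ds=(i-1)!\,E_{2i}(0)=1/i$, we find
\[
\Psi_b'(0)E_i(0)+c_iE_{i-1}(0)=\frac{\alpha k_0\,b^{i-1}}{i\sqrt\pi}.
\]
Continuity of $\sigma_*\Psi'$ means that $\alpha\Psi_\alpha'(0)+\beta\Psi_{-\beta}'(0)=0$. Therefore
\[
c_i=\frac{\alpha\beta\,\bigl(\alpha^i-(-\beta)^i\bigr)}{i\sqrt\pi\,E_{i-1}(0)\,(\alpha+\beta)^2},
\]
which is nonzero for every $i$ because $\alpha\ne\beta$.

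\subsection{Proving the expansion and the theorem}

\begin{proof}[Proof of Proposition \ref{pr:exp}]
Take $P_l=p_l(z)$ in \eqref{Phi}. Let $d$ be the signed distance to $\Gamma$, positive in $\Omega_-$. Near $z$ it is of class $C^2$, $|\nabla d|=1$, and $\Delta d=-\sum_i\kappa_i/(1-\kappa_id)$, where the curvatures are evaluated at the nearest point of $\Gamma$ \cite[Lemmas 14.16 and 14.17]{GT}. Since $p_1,\dots,p_{j-1}$ are constant near $z$ and $p_j$ is continuous,
\[
\Delta d=-\sum_{l=1}^jP_l\,d^{l-1}+\omega(x)d^{j-1},\qquad\text{where }\ \omega_\rho:=\sup_{B_\rho(z)}|\omega|\to0\ \text{ as }\rho\to0.
\]
For small $\rho$ define, in $B_\rho(z)\times(0,1)$,
\[
\phi(x,t)=\sum_{i=0}^jt^{i/2}\Phi_i(y),\qquad y=d(x)/\sqrt t.
\]
Both $\phi$ and $\sigma\nabla\phi$ are Lipschitz continuous in $x$, so that in the weak sense
\[
\phi_t-\dv(\sigma\nabla\phi)=-\sum_{i=0}^jt^{i/2-1}\mathcal L_i\Phi_i-\Delta d\sum_{i=0}^jt^{(i-1)/2}\sigma_*\Phi_i'.
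\]
Insert the formula for $\Delta d$, with $d=y\sqrt t$. By \eqref{Phi}, the terms of order $t^{n/2-1}$ with $n\le j$ that do not contain $\omega$ cancel. All the functions $y^l\Phi_i'$ are bounded. Hence, with $C$ independent of $\rho$,
\[
|\phi_t-\dv(\sigma\nabla\phi)|\le C(\omega_\rho+\sqrt t)\,t^{j/2-1}.
\]
Moreover $|u-\phi|$ is bounded by a constant $C_1$, and $u-\phi\to0$ in $L^2(B_\rho(z))$ as $t\to0$.

Let $\zeta(x,t)=\int_{|\xi-z|>\rho/2}G(x,\xi,t)\,d\xi$. By \eqref{aronson}, $\zeta\ge\frac12$ on $\partial B_\rho(z)$ for small $t$, and $\zeta(z,t)=o(t^{j/2})$. The weak maximum principle gives, for small $t$,
\[
|u-\phi|\le C\int_0^t(\omega_\rho+\sqrt s)s^{j/2-1}ds+2C_1\zeta\quad\text{in }B_\rho(z).
\]
Thus $\limsup_{t\to0}t^{-j/2}|u(z,t)-\phi(z,t)|\le2C\omega_\rho$. Letting $\rho\to0$ and using \eqref{Phi0}, we obtain \eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C2}]
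(1) Let $1\le j\le N-1$ and suppose that $p_1,\dots,p_{j-1}$ are constant on $\mathcal M$. For $z,z'\in\mathcal M$, \eqref{expansion} gives
\[
u(z,t)-u(z',t)=c_j\bigl(p_j(z)-p_j(z')\bigr)t^{j/2}+o(t^{j/2}),
\]
so $p_j$ is constant as well. By induction $p_1,\dots,p_{N-1}$ are constant, and by Newton's identities so are the principal curvatures. The theorem of Levi-Civita and Segre gives the rest.

(2) The expansion with $j=1$ yields $k=k_0$ and $p_1=0$ on $\mathcal M$. With $j=2$ it then reads $u(z,t)=k_0+c_2p_2(z)t+o(t)$. Hence $p_2=\sum_i\kappa_i^2$ vanishes on $\mathcal M$.
\end{proof}

\section{Proof of Theorem \ref{th:local}}\label{sec:local}

The function $a$ is continuous and $0<a<1$. For $\lambda>0$ set
\[
w(x,\lambda)=\lambda\int_0^\infty e^{-\lambda t}u(x,t)\,dt,\qquad A(\lambda)=\lambda\int_0^\infty e^{-\lambda t}a(t)\,dt.
\]
Then $w(\cdot,\lambda)$ is continuous and belongs to $H^1_{loc}(\R^N)$, both $w$ and $A$ take values in $(0,1)$, and
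\begin{equation}\label{weq}
\dv(\sigma\nabla w)=\lambda(w-\chi)\ \text{ in }\R^N,\qquad w=A\ \text{ on }\Gamma\cap O.
\end{equation}
We shall work with the function
\[
W(x,\lambda)=\sigma_m\max\{w-A,0\}+\sigma_s\min\{w-A,0\}.
\]

\subsection{Proving that the regular points are dense}

\begin{lemma}\label{le:W}
Let $B$ be an open ball with $\overline B\subset O$. There is $\lambda_B\ge0$, with $\lambda_B=0$ if $O=\R^N$, such that the following statements hold for every $\lambda>\lambda_B$.
\begin{itemize}
\item[\rm(1)] $W<0$ in $\Omega_-\cap B$, $W>0$ in $\Omega_+\cap B$, and $W=0$ on $\Gamma\cap B$.
\item[\rm(2)] $\Gamma\cap B$ is a null set, $W\in C^1(B)$, $|\Delta W|\le\lambda$ in $B$ in the sense of distributions, and
\begin{equation}\label{Weq}
\Delta W=\begin{cases}\lambda(W/\sigma_s+A)&\text{in }\Omega_-\cap B,\\ \lambda(W/\sigma_m+A-1)&\text{in }\Omega_+\cap B.\end{cases}
\end{equation}
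\item[\rm(3)] For $z\in\Gamma\cap B$ the following are equivalent: {\rm(a)} $z$ is regular; {\rm(b)} $z$ lies on the boundary of an open ball disjoint from $\Gamma$; {\rm(c)} $\nabla W(z,\lambda)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Fix $z\in\Gamma\cap O$ and $\varepsilon>0$. Since $|B_\varepsilon(z)\setminus\Omega|>0$, \eqref{aronson} gives $a(t)\ge c_\varepsilon e^{-C_0\varepsilon^2/t}$ for $t\le1$, with $c_\varepsilon>0$. Integrating over $\varepsilon/\sqrt\lambda<t<2\varepsilon/\sqrt\lambda$, we get $A(\lambda)\ge c_\varepsilon e^{-(C_0+2)\varepsilon\sqrt\lambda}$ for large $\lambda$. Choose $\rho>0$ with $\overline{B_\rho(x)}\subset O$ for all $x\in B$. As $\varepsilon$ is arbitrary, \eqref{psi} shows that for all large $\lambda$
\begin{equation}\label{large}
A(\lambda)\,\psi(\sqrt\lambda\,y/\alpha)\ge1\quad\text{whenever }|y|=\rho.
\end{equation}
If $O=\R^N$, we can arrange \eqref{large} for any given $\lambda>0$ by taking $\rho$ large.

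Let $x\in\Omega_-\cap B$ and $D=\Omega_-\cap B_\rho(x)$. The function $h(y)=w(y,\lambda)-A\psi(\sqrt\lambda(y-x)/\alpha)$ solves $\sigma_s\Delta h=\lambda h$ in $D$. It is negative on $\partial D\subset(\Gamma\cap O)\cup\partial B_\rho(x)$, by \eqref{psi}, \eqref{weq} and \eqref{large}. Hence $h(x)<0$, that is, $w(x,\lambda)<A$. Interchanging the media gives $w>A$ in $\Omega_+\cap B$.

(2) Both $\nabla w$ and $\nabla W$ vanish almost everywhere on $\{w=A\}$. By (1) it follows that $\nabla W=\sigma\nabla w$ almost everywhere in $B$. So $\Delta W=\lambda(w-\chi)$ in $B$, which gives \eqref{Weq} and $|\Delta W|\le\lambda$. Consequently $W\in W^{2,p}_{loc}(B)$ for all $p<\infty$, and $\nabla W$ is locally H\"older continuous. Almost everywhere on $\Gamma\cap B=\{W=0\}\cap B$ we have $0=\Delta W=\lambda(A-\chi)$. Since $0<A<1$, this set is null.

(3) Clearly (a) implies (b). In (b) we may shrink the ball so that it lies in $B$. It then lies in $\Omega_-$, where $W<0<\Delta W$, or in $\Omega_+$, where $\Delta W<0<W$. Hopf's lemma gives (c).

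Assume (c). Write $W_i=\partial_iW$ and rotate coordinates so that $W_N>0$ near $z$. There $\Gamma$ is the graph $x_N=g(x')$ of a $C^1$ function, where $x'=(x_1,\dots,x_{N-1})$. By \eqref{Weq}, $\Delta W=\mathcal P'(W)$ almost everywhere, for a piecewise quadratic continuous function $\mathcal P$. For $i<N$, in the sense of distributions,
\[
\dv(W_N\nabla W_i-W_i\nabla W_N)=\partial_i(W_N\Delta W)-\partial_N(W_i\Delta W)=\partial_i\partial_N\mathcal P(W)-\partial_N\partial_i\mathcal P(W)=0.
\]
The first equality holds for smooth functions and extends to $W^{2,2}_{loc}$ by approximation. Thus $W_i/W_N$ is a weak solution of $\dv\bigl(W_N^2\nabla(W_i/W_N)\bigr)=0$, an equation familiar from \cite{AC}. Its coefficient is positive and H\"older continuous, so $W_i/W_N$ is of class $C^1$ near $z$ by \cite[Section 8.11]{GT}. Since $\partial_ig(x')=-(W_i/W_N)(x',g(x'))$, we conclude that $g\in C^2$.
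\end{proof}

Let $\mathcal R$ be the set of regular points in $\Gamma\cap O$. It is relatively open. It is also dense in $\Gamma\cap O$: by (2) there are points outside $\Gamma$ arbitrarily near any point of $\Gamma\cap O$, and their nearest points on $\Gamma$ are regular by (3). Proposition \ref{pr:exp} now gives $a(t)\to k_0$ as $t\to0$, and hence
\begin{equation}\label{Alim}
A(\lambda)\to k_0\quad\text{as }\lambda\to+\infty.
\end{equation}

We call the components of $\mathcal R$ \emph{faces}. By Theorem \ref{th:C2}, the principal curvatures are constant on $\mathcal R$, and each face $F$ is an open subset of a hyperplane or a cylinder $S_F$. After interchanging the media if necessary, we are in one of two cases.
\begin{itemize}
\item \emph{Flat case.} Every $S_F$ is a hyperplane. This is so whenever $a$ is constant.
\item \emph{Curved case.} The $S_F$ are congruent cylinders of radius $R$, and along each face $\Omega_-$ lies on the convex side.
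\end{itemize}
It remains to prove that $\mathcal R=\Gamma\cap O$.

\subsection{Proving that every face is closed in $O$}\label{sub:closed}

Suppose that a face $F$ is not closed in $O$. Near a point of $O\cap\overline F\setminus F$, write $S_F$ as a graph over a ball of $\R^{N-1}$. In that ball, take the largest ball about a nearby point over which the graph lies in $F$. In this way we find a point $x_0\in O\cap\overline F\setminus F$ and a connected, smoothly bounded open subset $F_0$ of $S_F$ such that $F_0\subset F$ and $x_0$ is a boundary point of $F_0$. The point $x_0$ belongs to $\Gamma$. It is not regular, for otherwise it would belong to $F$. Assume that $x_0=0$. Fix a ball $B$ centered at $0$ with $\overline B\subset O$, and shrink $F_0$ so that $F_0\subset B$.

\medskip\noindent\emph{Step 1: a wedge in $\Omega_-$.}
Since $F_0$ is connected and consists of regular points, there is a component $D$ of $\Omega_-\cap B$ with $F_0\subset\partial D$. Lemma \ref{le:convex} applies to $D$. Indeed, a nearest boundary point $z$ lies either on $\partial B$ or on $\Gamma\cap B$. In the second case $z$ is regular by Lemma \ref{le:W}(3), and near $z$ the set $\Omega_-$ coincides with a half-space or a solid cylinder. So $D$ is convex.

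Let $K$ be the tangent cone of $D$ at $0$. Its closure contains $F_0$, and hence contains a closed half of the tangent hyperplane of $S_F$ at $0$. After a rotation, therefore, $K=C_\theta\times\R^{N-2}$ with $0<\theta\le\pi$.

\medskip\noindent\emph{Step 2: a first blow-up.}
For $\tau,n\in\mathbb N$ with $n^2>\lambda_B$, put
\[
W^\tau_n(y)=W(y/n,\tau^2n^2)\qquad(y\in nB).
\]
These functions are uniformly bounded, and Lemma \ref{le:W} gives $|\Delta W_n^\tau|\le\tau^2$ and $\nabla W_n^\tau(0)=0$. Along a subsequence of $n$, for every $\tau\in\mathbb N$ they converge in $C^1_{loc}(\R^N)$ to a function $W^\tau$. The limits are uniformly bounded and satisfy
\begin{equation}\label{Wtau}
|\Delta W^\tau|\le\tau^2\ \text{ in }\R^N,\qquad W^\tau(0)=0,\qquad\nabla W^\tau(0)=0.
\end{equation}
If a ball lies in $n\Omega_-$ for all large $n$ of the subsequence, then by \eqref{Weq} and \eqref{Alim} every $W^\tau$ is nonpositive there and solves
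\begin{equation}\label{minus}
\Delta W^\tau=\tau^2(W^\tau/\sigma_s+k_0).
\end{equation}
It is in fact negative in the ball, since at a zero it would have a maximum with positive Laplacian. Likewise, in a ball that lies in $n\Omega_+$ for all large $n$, every $W^\tau$ is positive and solves
\begin{equation}\label{plus}
\Delta W^\tau=\tau^2(W^\tau/\sigma_m+k_0-1).
\end{equation}
Conversely, if $\pm W^\tau>0$ on a closed ball for one value of $\tau$, then that ball lies in $n\Omega_\pm$ for all large $n$, by Lemma \ref{le:W}(1). Hence the open sets $\Omega^\infty_\pm=\{\pm W^\tau>0\}$ do not depend on $\tau$, and \eqref{minus}, \eqref{plus} hold in $\Omega_-^\infty$, $\Omega_+^\infty$ respectively. By the properties of tangent cones recalled in section \ref{sec:prelim}, $K\subset\Omega_-^\infty$ and $W^\tau=0$ on $\partial K$.

\medskip\noindent\emph{Step 3: a wedge on the other side.}
Let $y_0$ be a zero of $W^1$ on the boundary of a ball contained in $\Omega_-^\infty$ or in $\Omega_+^\infty$. By Hopf's lemma, $\nabla W^1(y_0)\ne0$. So in a fixed neighborhood of $y_0$ the zero sets of $W_n^1$ are graphs which converge in $C^1$ to the zero set of $W^1$. By Lemma \ref{le:W}(3) these graphs are contained in $n\mathcal R$. Their principal curvatures are therefore $O(1/n)$, and their second derivatives tend to $0$ uniformly. We conclude that, near $y_0$, the zero set of $W^1$ is a hyperplane with $\Omega_-^\infty$ on one side and $\Omega_+^\infty$ on the other.

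This has two consequences. First, every component of $\Omega_+^\infty$ is convex, by Lemma \ref{le:convex}. Second, we may take for $y_0$ any point of the side $\Pi=\{y_1>0,\ y_2=0\}$ of $K$. Since $\Pi$ is connected, there is a component $D'$ of $\Omega_+^\infty$ with $\Pi\subset\partial D'$, and by convexity $D'\subset\{y_2<0\}$. The tangent cone $K'$ of $D'$ at $0$ lies in $\{y_2<0\}$ and its closure contains $\overline\Pi$. Hence $K'$ is the reflection of $C_{\theta'}\times\R^{N-2}$ in $\{y_2=0\}$, for some $\theta'\in(0,\pi]$.

\medskip\noindent\emph{Step 4: a second blow-up.}
By \eqref{Wtau}, a subsequence of the functions $W^\tau(y/\tau)$ converges in $C^1_{loc}(\R^N)$, as $\tau\to\infty$, to a bounded function $V$ with $\nabla V(0)=0$. It vanishes on $\partial K$ and on $\partial K'$. It solves \eqref{minus} in $K$ and \eqref{plus} in $K'$, both with $\tau=1$. By uniqueness of bounded solutions,
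\[
V=-k_0\alpha^2\,v_\theta\Bigl(\frac{y_1}\alpha,\frac{y_2}\alpha\Bigr)\ \text{ in }K,\qquad
V=(1-k_0)\beta^2\,v_{\theta'}\Bigl(\frac{y_1}\beta,-\frac{y_2}\beta\Bigr)\ \text{ in }K'.
\]
Computing $\partial_2V$ on $\Pi$ from both sides, we find
\[
f_\theta(r/\alpha)=f_{\theta'}(r/\beta)=-\frac{\partial_2V(re_1)}{\alpha k_0}\qquad(r>0).
\]
Lemma \ref{le:wedge} gives $\theta=\theta'$. Since $\alpha\ne\beta$, there is then $q\in(0,1)$ with $f_\theta(r)=f_\theta(qr)$ for all $r>0$. But $f_\theta(r)\to0$ as $r\to0$, because $V\in C^1$ and $\nabla V(0)=0$. So $f_\theta\equiv0$, which contradicts Lemma \ref{le:wedge}. Thus every face is closed in $O$.

\subsection{Proving that the faces do not accumulate}

Suppose that some point of $\Gamma\cap O$, say the origin, is not regular. Fix $B=B_{2r}(0)$ with $\overline B\subset O$. The intersection of a ball with a hyperplane or a cylinder is connected. So by subsection \ref{sub:closed}, every face $F$ that meets $B$ contains the whole of $S_F\cap B$. We call these sets $S_F\cap B$ \emph{sheets}. Two sheets are equal or disjoint, and their union $\mathcal R\cap B$ is dense in $\Gamma\cap B$.

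\medskip\noindent\emph{The curved case.}
Take regular points $z_n\to0$. Let $\rho_n$ be the supremum of the radii of the open balls in $\Omega_-$ that are tangent to $\Gamma$ at $z_n$. Then $\rho_n\to0$, for otherwise a limit of such balls would touch $\Gamma$ at $0$, and $0$ would be regular. For large $n$ we thus have $\rho_n<R$, and the closure of the tangent ball $B_n$ of radius $\rho_n$ lies in $B$.

Let $Z_n$ be the open solid cylinder whose boundary contains the sheet through $z_n$. A closed ball of radius less than $R$, internally tangent to $Z_n$ at $z_n$, meets $\partial Z_n$ only at $z_n$. Since $\Gamma$ coincides with $\partial Z_n$ near $z_n$, maximality forces $B_n$ to touch $\Gamma$ at a second point $z_n'$. This point is regular. Let $Z_n'$ be the corresponding solid cylinder. The ball $B_n$ is internally tangent to $Z_n'$ as well, so $z_n'\in Z_n$ and $z_n\in Z_n'$. The two sheets are therefore disjoint, and by connectedness
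\begin{equation}\label{mutual}
\partial Z_n'\cap B\subset Z_n,\qquad\partial Z_n\cap B\subset Z_n'.
\end{equation}
Along a subsequence, $Z_n$ and $Z_n'$ converge to solid cylinders $Z$ and $Z'$ whose boundaries pass through $0$. Let $\nu$ and $\nu'$ be their inward normals at $0$. We have $\partial Z'\cap B\subset\overline Z\subset\{x\cdot\nu\ge0\}$, so $\nu'=\pm\nu$. If $\nu'=-\nu$, then $\partial Z'\cap B\subset\{x\cdot\nu=0\}$, which is impossible for a cylinder. Hence $\nu'=\nu$. For large $n$, in a fixed neighborhood of $0$, the sets $Z_n$ and $Z_n'$ are then the regions above two graphs in the same direction $\nu$. By \eqref{mutual} each graph lies strictly above the other, a contradiction.

\medskip\noindent\emph{The flat case.}
Call a \emph{disc} any nonempty intersection of $B$ with a limit of hyperplanes containing sheets. The union of all discs is $\Gamma\cap B$. Two different discs are disjoint, since otherwise they would cross transversally, and so would the sheets approximating them. Choose coordinates in which the disc through $0$ lies in $\{x_N=0\}$. Discs passing close to $0$ do not meet this one, so they are nearly horizontal.

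For a small $\varepsilon\in(0,r/4)$, let $T$ be the closed set of all $s\in[-\varepsilon,\varepsilon]$ with $se_N\in\Gamma$. For $s\in T$, the disc through $se_N$ contains the graph of an affine function $g_s(x')=s+b_s\cdot x'$ over $\{|x'|\le r\}$. Since these graphs are disjoint and $b_0=0$,
\begin{equation}\label{slopes}
|b_s-b_{s'}|\le|s-s'|/r,\qquad |b_s|\le\tfrac14\qquad(s,s'\in T).
\end{equation}
If $se_N$ is regular, then $s$ is isolated in $T$. There are sheets passing arbitrarily close to $0$, so there is $s_0\in T$ with $s_0e_N$ regular. We may assume that $s_0>0$.

Given $s_i\in T$ with $s_i>0$ and $s_ie_N$ regular, let $s_{i+1}=\max\bigl(T\cap[0,s_i)\bigr)$ and
\[
L_i=\{x:|x'|<r,\ g_{s_{i+1}}(x')<x_N<g_{s_i}(x')\}.
\]
The layer $L_i$ is disjoint from $\Gamma$. Indeed, a disc through one of its points could meet neither its top nor its bottom, so it would cross the $x_N$-axis strictly between $s_{i+1}$ and $s_i$. By Lemma \ref{le:W}(3), $s_{i+1}e_N$ is regular, and in particular $s_{i+1}>0$. We obtain an infinite sequence $s_i\downarrow s_\infty\ge0$. As $s_\infty$ is not isolated in $T$, the point $s_\infty e_N$ is not regular. So, for a fixed $\lambda>\lambda_B$,
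\begin{equation}\label{tozero}
0<|\nabla W(s_ie_N)|\to|\nabla W(s_\infty e_N)|=0.
\end{equation}

We show that this is impossible. Put $\ell_i=s_i-s_{i+1}$. In what follows, constants do not depend on $i$. By \eqref{slopes}, $L_i$ has vertical thickness at most $2\ell_i$. The function $V=|W|$ vanishes on the top and the bottom of $L_i$, so $0<V\le C\ell_i$ in $L_i$. By \eqref{Weq}, it solves $\Delta V=\gamma_1V-\gamma_2$ in $L_i$, where $(\gamma_1,\gamma_2)$ is either $(\lambda/\sigma_s,\lambda A)$ or $(\lambda/\sigma_m,\lambda(1-A))$. The polynomial
\[
q(x)=\frac{\gamma_2\,\bigl(g_{s_i}(x')-x_N\bigr)\bigl(x_N-g_{s_{i+1}}(x')\bigr)}{2(1+b_{s_i}\cdot b_{s_{i+1}})}
\]
satisfies $\Delta q=-\gamma_2$ and $0<q\le C\ell_i^2$ in $L_i$. Fix $C_1$ with $|V-q|\le C_1\ell_i$ in $L_i$. Given $\xi\in\R^{N-1}$ with $|\xi|<r/2$, consider
\[
h_\pm=\pm(V-q)-\Lambda\ell_iq-4C_1\ell_i\,r^{-2}|x'-\xi|^2.
\]
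Then $h_\pm\le0$ on $\partial L_i$. Also $\Delta h_\pm\ge(\Lambda\gamma_2-C)\ell_i\ge0$ in $L_i$ if the constant $\Lambda$ is large enough. So $h_\pm\le0$ in $L_i$, and taking $x'=\xi$ gives
\[
|V-q|\le\Lambda\ell_i\,q\quad\text{in }L_i\cap\{|x'|<r/2\}.
\]
Consequently $|\nabla W|/|\nabla q|$ lies between $1-\Lambda\ell_i$ and $1+\Lambda\ell_i$ at both $s_ie_N$ and $s_{i+1}e_N$. By \eqref{slopes},
\[
\frac{|\nabla q(s_{i+1}e_N)|}{|\nabla q(s_ie_N)|}=\Bigl(\frac{1+|b_{s_{i+1}}|^2}{1+|b_{s_i}|^2}\Bigr)^{1/2}=1+O(\ell_i).
\]
Hence $|\nabla W(s_{i+1}e_N)|\ge(1-C\ell_i)|\nabla W(s_ie_N)|$ for all large $i$. Since $\sum_i\ell_i<\infty$, this contradicts \eqref{tozero}.

Therefore $\mathcal R=\Gamma\cap O$, and Theorem \ref{th:local} is proved.\qed

\section{Proofs of Theorems \ref{th:const} and \ref{th:iso}}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{th:iso}]
For each set in the list, the isometries of $\R^N$ that preserve it act transitively on its interface. By uniqueness for \eqref{cauchy}, \eqref{iso} holds.

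Conversely, assume \eqref{iso} and apply Theorem \ref{th:local} with $O=\R^N$. Every point of $\Gamma$ is regular and $\Gamma$ is closed, so each component of $\Gamma$ is a whole hyperplane or a whole cylinder. Lemma \ref{le:W} holds for every $\lambda>0$. In particular $W\in C^1(\R^N)$, and $\Omega$ agrees with $\Omega_-$ up to a null set. We treat the two cases of section \ref{sec:local} in turn.

\medskip\noindent\emph{The curved case.}
We may assume that one component of $\Gamma$ is $S=\{\varrho=R\}$, where $\varrho=(x_1^2+\dots+x_n^2)^{1/2}$ and $n\ge2$. The set $Z=\{\varrho<R\}$ contains no cylinder congruent to $S$: such a cylinder would have its axis parallel to that of $S$, and an open ball of radius $R$ contains no sphere of radius $R$. So $Z\subset\Omega_-$. By uniqueness of bounded solutions, $w$ depends only on $\varrho$ in $Z$. Since $W\in C^1(\R^N)$, the normal derivative of $w$ on $S$ taken from outside is constant.

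Let $D$ be the component of $\Omega_+$ adjacent to $S$. Let $h$ be the solution of
\[
\sigma_m\Bigl(h''+\frac{n-1}\varrho h'\Bigr)=\lambda h\qquad(\varrho>0)
\]
such that $h(\varrho)$ has the same Cauchy data on $S$ as $1-w$ from outside. The function $v=1-w-h(\varrho)$ on $D$, extended by zero across $S$, solves $\sigma_m\Delta v=\lambda v$. By analyticity $v=0$ in $D$. If $\partial D$ contained another component $S'$ of $\Gamma$, then $h(\varrho)=1-A$ on $S'$. Since $h$ is analytic and not constant, $\varrho$ would be equal to a constant $R'>R$ on $S'$. Then $S'$ would have the principal curvature $\pm1/R'$, although it is congruent to $S$. Hence $\partial D=S$ and $D=\{\varrho>R\}$. Allowing for the interchange of the media, we obtain (ii) with $n\ge2$.

\medskip\noindent\emph{The flat case.}
Disjoint hyperplanes are parallel. So we may assume that $\Gamma=\{x_1\in T\}$, where $T\subset\R$ is closed and discrete. The intervals of $\R\setminus T$ correspond alternately to $\Omega_-$ and $\Omega_+$. In each layer, $w$ is the explicit bounded solution depending only on $x_1$. Consider a point of $T$ whose adjacent intervals have lengths $\ell_s,\ell_m\in(0,+\infty]$, corresponding to $\Omega_-$ and $\Omega_+$ respectively. The continuity of $\nabla W$ there reads
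\begin{equation}\label{tanh}
\alpha A(\lambda)\tanh\frac{\sqrt\lambda\,\ell_s}{2\alpha}=\beta\bigl(1-A(\lambda)\bigr)\tanh\frac{\sqrt\lambda\,\ell_m}{2\beta},
\end{equation}
with $\tanh(+\infty)=1$. Here $A$ does not depend on the point, so each of the two lengths determines the other. Consecutive points of $T$ share an interval, and hence the pair $(\ell_s,\ell_m)$ is the same at all points of $T$. If both lengths are infinite we have (i). If exactly one is infinite we have (ii) with $n=1$. If both are finite we have (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:const}]
Suppose that \eqref{const} holds. By Theorem \ref{th:local} we are in the flat case above, and by \eqref{Alim} we have $A\equiv k=k_0$. Since $\alpha k_0=\beta(1-k_0)$, \eqref{tanh} gives $\ell_s/\alpha=\ell_m/\beta$. So $\Omega$ is a half-space or a laminate with the stated ratio of widths. Conversely, for these sets \eqref{iso} holds and \eqref{tanh} gives $A\equiv k_0$. Then $a\equiv k_0$, by the injectivity of the Laplace transform.

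Finally, let $\Omega$ be open and let $u=k$ on $\partial\Omega\times(0,+\infty)$. Then \eqref{const} holds, as $\Gamma\subset\partial\Omega$. By Lemma \ref{le:W}(1), $w\ne k$ outside $\Gamma$, so $\partial\Omega=\Gamma$. We have $\Omega\subset\Omega_-\subset\overline\Omega$ and $\Omega_-\cap\Gamma=\emptyset$, so $\Omega=\Omega_-$. Neither a laminate nor its boundary is connected, and the last assertion follows.
\end{proof}

\section{Appendices}

\subsection{Proof of Lemma \ref{le:convex}}

Let $\delta(y)=\dist(y,\partial D)$. Take $x\in D$, a nearest point $z\in\partial D$, and $\nu=(x-z)/|x-z|$. For $y$ near $x$, the orthogonal projection of $y$ onto the hyperplane through $z$ normal to $\nu$ is near $z$, and so it is not in $D$. Hence $\delta(y)\le(y-z)\cdot\nu$ for $y$ near $x$, with equality at $y=x$.

A continuous function on an interval that is locally touched from above by an affine function at every point is concave. Thus $\delta$ is concave on every segment $[x,y]\subset D$, and $\delta\ge\min\{\delta(x),\delta(y)\}$ on that segment. It follows that the set of pairs $(x,y)$ with $[x,y]\subset D$ is closed in $D\times D$. This set is also open and nonempty, so it is all of $D\times D$.\qed

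\subsection{Proof of Lemma \ref{le:wedge}}

The bounded solution of the heat equation in $C_\theta$ with initial value $1$ and lateral value $0$ has the form $U(x/\sqrt t)$, by scaling. The profile $U$ is positive in $C_\theta$, is smooth up to the boundary away from the vertex, and solves
\begin{equation}\label{profile}
\Delta U+\tfrac12x\cdot\nabla U=0.
\end{equation}
Comparison with the half-plane gives $U(x)\le x_2/\sqrt\pi$. In particular $U$ is continuous on $\overline{C_\theta}$. Together with Hopf's lemma, this bound shows that $g_\theta(r)=\partial_2U(r,0)$ satisfies $0<g_\theta\le1/\sqrt\pi$.

We have $v_\theta(x)=\int_0^\infty e^{-t}U(x/\sqrt t)\,dt$. By dominated convergence and the substitution $t=r^2s$,
\[
f_\theta\Bigl(\frac r\alpha\Bigr)=\int_0^\infty e^{-t}t^{-1/2}g_\theta\Bigl(\frac r{\alpha\sqrt t}\Bigr)dt
=r\int_0^\infty e^{-r^2s}s^{-1/2}g_\theta\Bigl(\frac1{\alpha\sqrt s}\Bigr)ds>0.
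\]
If $f_\theta(r/\alpha)=f_{\theta'}(r/\beta)$ for all $r>0$, the injectivity of the Laplace transform yields
\begin{equation}\label{gg}
g_\theta(r/\alpha)=g_{\theta'}(r/\beta)\qquad(r>0).
\end{equation}

Put $\eta=\pi/\theta$. In polar coordinates, $Y(r)\sin\eta\varphi$ solves \eqref{profile} if
\[
Y''+\Bigl(\frac1r+\frac r2\Bigr)Y'-\frac{\eta^2}{r^2}Y=0.
\]
This equation has a Frobenius solution $Y(r)=r^\eta(1+O(r^2))$, which is positive on some interval $(0,r_0]$. On the arc $r=r_0$, Hopf's lemma shows that $U$ lies between two positive multiples of $Y(r)\sin\eta\varphi$. By the maximum principle the same bounds hold in $C_\theta\cap\{r<r_0\}$. Hence $g_\theta(r)$ lies between two positive multiples of $r^{\pi/\theta-1}$ for small $r$. The same is true with $\theta'$ in place of $\theta$, and \eqref{gg} forces $\theta=\theta'$.\qed

\end{document}
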